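\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{step}{\par\noindent{\it Proof. }}{\hfill$\bigtriangledown$\par\medskip}
\numberwithin{equation}{section}

\title[The range of the nonlinear Fourier transforms]{The range of the nonlinear Fourier transforms for the sine-Gordon equation in the quarter plane}
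\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The initial and boundary values for the sine-Gordon equation in the quarter plane are encoded by two pairs of spectral functions, $\{a,b\}$ and $\{A,B\}$. Huang and Lenells derived necessary properties of these functions and showed that compatibility at the corner forces $c=bA-aB$ to vanish at $k=\infty$ and $k=0$. We obtain necessary and sufficient conditions. For every integer order of smoothness and decay, down to plain integrability, both nonlinear Fourier transforms are homeomorphisms onto explicit sets. Compatibility to order $m$ (modulo $2\pi$) is equivalent to $c=o(k^{-m})$ at infinity together with $c=o(k^m)$ at zero. Moreover, $c$ is the Laplace transform of a function whose local $L^1$ norms are comparable to those of the error in the Neumann value. This gives a complete description of the spectral functions of quarter-plane solutions with integrable data, with no genericity assumption.
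\end{abstract}

\maketitle

\noindent{\small{\sc AMS Subject Classification (2020)}: 37K15, 35L71, 34A55.}

\noindent{\small{\sc Keywords}: Nonlinear Fourier transform, sine-Gordon equation, global relation, compatibility conditions, Wiener algebra.}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of the value of the Fourier transform comes from the fact that its range is known. The smoothness, decay, and support of a function can be read off from its transform, so a question about the data of a linear equation can be exchanged for an equivalent spectral question. For an integrable nonlinear equation, a scattering transform takes over this role, and the corresponding information is harder to obtain. Initial-boundary value problems present a further difficulty, because they involve two nonlinear transforms tied together by a constraint.

We determine this information for the sine-Gordon equation
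\begin{equation}\label{sg}
u_{tt}-u_{xx}+\sin u=0,\qquad x\ge0,\ t\ge0,
\end{equation}
with real initial and boundary values
\begin{equation}\label{data}
u_0(x)=u(x,0),\quad u_1(x)=u_t(x,0),\quad g_0(t)=u(0,t),\quad g_1(t)=u_x(0,t).
\end{equation}
For integers $m,n\geq 0$, let $\cL^{m,n}$ be the space of functions $h$ with $(1+y)^nh^{(j)}(y)\in L^1([0,\infty))$ for $j=0,\dots,m$. We say that the data are \emph{of class $(m,n)$} if, for some integers $N_x$ and $N_t$,
\[
u_0-2\pi N_x,\ g_0-2\pi N_t\in\cL^{m+1,n},\qquad u_1,g_1\in\cL^{m,n}.
\]
In the method of Fokas and Its \cite{FI,F2002}, the Lax pair assigns spectral functions $a(k),b(k)$ to the initial data and $A(k),B(k)$ to the boundary values. The solution is then represented through a Riemann--Hilbert problem built from these functions and their combinations
\begin{equation}\label{cd}
c(k)=b(k)A(k)-a(k)B(k),\qquad d(k)=a(k)\overline{A(\bar k)}+b(k)\overline{B(\bar k)}.
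\end{equation}
Only one of $g_0,g_1$ can be prescribed freely. The spectral form of this constraint is the \emph{global relation}: $c=0$ in $D_1=\{\im k>0,\ |k|>1\}$.

Huang and Lenells \cite{HL1} analyzed the spectral functions for data of class $(m,n)$ with $m\ge2$ and $n\ge1$ (their $m$ is our $m-1$). Their concluding result \cite[Theorem 5.4]{HL1} states that if the data are compatible to order $m$ at the origin, then, for $j\le n$, $c^{(j)}(k)=O(k^{-m})$ as $k\to\infty$ and $c^{(j)}(k)=O(k^{m-2j})$ as $k\to0$. Our results hold for all $m,n\ge0$:

\begin{itemize}
\item Theorem \ref{rangeth} shows that the maps $\{u_0,u_1\}\mapsto\{a,b\}$ and $\{g_0,g_1\}\mapsto\{A,B\}$ are homeomorphisms from the data of class $(m,n)$, taken modulo $2\pi$, onto explicit sets.
\item Theorem \ref{cornerth} shows that the data are compatible to order $m$ (modulo $2\pi$) if and only if $c=o(k^{-m})$ at infinity and $c=o(k^m)$ at zero. It also computes the leading terms of $c$ when compatibility fails.
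\item Theorem \ref{globalth} compares the inverse Laplace transform of $c$, from above and below, with the difference between $g_1$ and the true Neumann value. In particular, if $u_0(0)=g_0(0)$, the data belong to a solution precisely up to the time
\begin{equation}\label{lifespan}
\tau_*=-2\limsup_{y\to+\infty}\frac{\log|c(iy)|}{y}\in[0,\infty].
\end{equation}
\item Corollary \ref{classcor} identifies all quadruples $(a,b,A,B)$ that come from $C^m$ solutions with data of class $(m,n)$.
\end{itemize}

These results relate to earlier work as follows.

\begin{enumerate}[$(a)$]
\item Theorem \ref{cornerth} adds a converse to \cite[Theorem 5.4]{HL1}, replaces $O$ by $o$, and removes the restrictions on $m$ and $n$. The converse shows that $k=\infty$ detects exactly $m$ of the $2m+1$ compatibility conditions. The others are detected at $k=0$.

\item Sufficiency of the global relation was proved by Riemann--Hilbert methods in \cite{F2002} and, under limited regularity, in \cite[Theorems 3.4 and 11.7]{HL2}. The latter theorems require data of class $(3,1)$ and allow $a$ and $d$ only finitely many zeros, all simple. Theorem \ref{globalth} applies to the class $(0,0)$, assumes nothing about zeros, and is quantitative. The Neumann value was characterized through nonlinear Volterra equations in \cite{F2005}, and characteristic properties of half-line spectral data for the mKdV equation were given in \cite{BK}.

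\item On the line, Zhou developed inverse scattering for systems with rational spectral dependence \cite{Z1995} and proved bijectivity theorems in weighted $L^2$-Sobolev spaces \cite{Z1998}; see \cite{CLL} for the sine-Gordon equation. For Zakharov--Shabat systems with $L^1$ potentials, see \cite{DM}. For the discrete $SU(2)$ transform, the half-line $\ell^2$ range is known \cite{T,AMT}, and an $\ell^1$ theorem has been proved under an outer function hypothesis \cite{M}. Sakhnovich \cite{S2} recovered systems of sine-Gordon type from their Weyl functions. We know of no earlier description of the range of the two transforms considered here on the classes $(m,n)$.
\end{enumerate}

The proofs rest on two observations. First, the gauges used in \cite{HL1} near $k=\infty$ and $k=0$ combine into one $4\times4$ Zakharov--Shabat system with no singularity at $k=0$. This permits a Marchenko argument in a Banach algebra, where a B\'ezout identity replaces division by $a$. The functions in this algebra have the form of the classical triangular representations \cite{FT}, and solvability follows from a version of the vanishing lemma \cite{Z1989}. Second, the initial data determine a solution below the characteristic $x=t$, the boundary values determine one above it, and $c$ is an integral of their mismatch along this line. The way we exploit this is modeled on Simon's local Borg--Marchenko theorem \cite{Si} and its analog for skew-self-adjoint Dirac systems \cite{S1}.

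\subsection{Notation}
Besides $D_1$, we use $D_2=\{\im k>0,\ |k|<1\}$ and $D_3=\{\im k<0,\ |k|<1\}$. We let $\cD^{m,n}$ be the space of real pairs in $\cL^{m+1,n}\times\cL^{m,n}$. A vector or matrix belongs to a space if its entries do. We write $e_1,e_2$ for the standard basis of $\C^2$, set $f\cdot g=f_1g_1+f_2g_2$, and put
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad S(u)=\sigma_1\sin u+\sigma_3\cos u.
\]
The operations $f^*(k)=\overline{f(\bar k)}$ and $f^\sharp(k)=\overline{f(-\bar k)}$ act entrywise, without transposition. Matrices carry the operator norm. For a Banach space $E$, $C_b^j(E)$ consists of the functions $[0,\infty)\to E$ whose derivatives of order $0,\dots,j$ are bounded and continuous.

\section{Background}

\subsection{Lax pair}
Let $\theta_1=\frac14(k-\frac1k)$ and $\theta_2=\frac14(k+\frac1k)$. If the eigenfunction of \cite{HL1} is multiplied on the right by $e^{-i(\theta_1x+\theta_2t)\sigma_3}$, the Lax pair of \eqref{sg} becomes
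\begin{equation}\label{lax}
\begin{aligned}
\psi_x&=\Big(-\frac{ik}4\sigma_3+\frac{u_x+u_t}4J+\frac{i}{4k}S(u)\Big)\psi,\\
\psi_t&=\Big(-\frac{ik}4\sigma_3+\frac{u_x+u_t}4J-\frac{i}{4k}S(u)\Big)\psi.
\end{aligned}
\end{equation}
We treat the two half-axes together. For $\epsilon=\pm1$, $\theta=\frac14(k+\frac\epsilon k)$, and $(v,v_1)\in\cD^{0,0}$, consider
\begin{equation}\label{ode}
\psi'=(-i\theta\sigma_3+\mathsf U)\psi,\qquad
\mathsf U=\frac{v_1+v'}4J-\frac{i\epsilon}{4k}(S(v)-\sigma_3),\qquad x\ge0.
\end{equation}
The $x$-part at $t=0$ is the case $\epsilon=-1$, $(v,v_1)=(u_0-2\pi N_x,u_1)$. The $t$-part at $x=0$ is the case $\epsilon=1$, $(v,v_1)=(g_0-2\pi N_t,g_1)$.

Let $\Omega_\pm=\{\pm\im\theta>0\}$, so that $\Omega_+$ is the upper half-plane if $\epsilon=-1$ and $D_1\cup D_3$ if $\epsilon=1$. The closures $\bar\Omega_\pm$ and the common boundary $\Gamma_\theta$ are taken in the Riemann sphere.

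\subsection{Spectral functions}
For $k\in\bar\Omega_+\setminus\{0,\infty\}$, the \emph{Jost solution} $\phi$ is the unique bounded solution of
\[
\phi(x,k)=e_2-\int_x^\infty\begin{pmatrix}e^{2i\theta(x'-x)}&0\\0&1\end{pmatrix}(\mathsf U\phi)(x',k)\,dx'.
\]
Then $e^{i\theta x}\phi$ solves \eqref{ode}. The coefficient matrix $\mathsf L$ of \eqref{ode} is trace-free and obeys $\mathsf L^\sharp=\mathsf L$ and $\mathsf L^*=J\mathsf LJ^{-1}$. Hence $\phi^\sharp=\phi$. Moreover, for $k\in\Gamma_\theta\setminus\{0,\infty\}$, the matrix $X=(-J\phi^*,\phi)$ has determinant $\phi\cdot\phi^*=1$, and $Xe^{-i\theta x\sigma_3}$ solves \eqref{ode}.

When the two cases must be distinguished, we write $\phi^+$ for the Jost solution of the initial data and $\phi^-$ for that of the boundary values. As in \cite{HL1},
\[
\phi^+(0,k)=\begin{pmatrix}b(k)\\a(k)\end{pmatrix},\qquad
\phi^-(0,k)=\begin{pmatrix}B(k)\\A(k)\end{pmatrix},
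\]
and \eqref{cd} defines $c$ on $\bar D_1\cup\R$ and $d$ on $\bar D_2\cup\R$.

\subsection{An algebra of functions}
Let $\cF h(\theta)=\int_\R h(y)e^{2i\theta y}dy$. The Wiener algebra $W$ consists of the functions $\alpha+\cF h$ with $\alpha\in\C$ and $h\in L^1(\R)$. We call $h$ the \emph{kernel}. The subalgebras $W_\pm$ correspond to kernels supported in $\pm y\ge0$, and $W_+^{m,n}\subset W_+$ corresponds to kernels in $\cL^{m,n}$. Multiplication by $-2i\theta$ amounts to distributional differentiation of the kernel, so
\begin{equation}\label{gain}
F,\ \theta F\in W_+^{m,n}\iff F=\cF h\text{ with }h\in\cL^{m+1,n},
\end{equation}
with equivalent norms.

Let $\cA$, $\cA_\pm$, and $\cA_+^{m,n}$ be the Banach spaces of functions
\begin{equation}\label{form}
f(k)=F_1(\theta)+k^{-1}F_2(\theta),\qquad k\in\Gamma_\theta,
\end{equation}
for which $F_1$, $F_2$, and $\theta F_2$ lie in $W$, $W_\pm$, and $W_+^{m,n}$, respectively. Explicitly, $\cA_+^{m,n}$ consists of the functions
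\begin{equation}\label{explicit}
\alpha+\int_0^\infty\Big(h_1(y)+\frac{h_2(y)}k\Big)e^{2i\theta y}dy,\qquad
\alpha\in\C,\ h_1\in\cL^{m,n},\ h_2\in\cL^{m+1,n}.
\end{equation}
For $\cA$, the integral is over $\R$, with $h_1\in L^1(\R)$ and $h_2$ in the Sobolev space $W^{1,1}(\R\setminus\{0\})$.

Put $\be=(1,k^{-1})^T$. The points $k$ and $\epsilon/k$ give the same $\theta$, so a continuous matrix function $M(\theta)$ is determined by $M(\theta)\be$. In particular, $f$ determines $F_1$ and $F_2$. Since $k^{-2}=\epsilon(4\theta k^{-1}-1)$,
\begin{equation}\label{bold}
f\be=\mathbf f(\theta)\be,\qquad
\mathbf f=\begin{pmatrix}F_1&F_2\\-\epsilon F_2&F_1+4\epsilon\theta F_2\end{pmatrix}.
\end{equation}
Thus $f\in\cA$ exactly when $f$ and $f/k$ both have the form \eqref{form} with coefficients in $W$, and likewise for the other spaces. The map $f\mapsto\mathbf f$ is multiplicative, so $\cA$ and $\cA_\pm$ are Banach algebras.

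Formula \eqref{form} and the equivalent formula
\begin{equation}\label{form0}
f=(F_1+4\epsilon\theta F_2)-\epsilon kF_2
\end{equation}
show that elements of $\cA_\pm$ are analytic in $\Omega_\pm$ and continuous on $\bar\Omega_\pm$. We have $\cA_+^*=\cA_-$ and $\cA_+\cap\cA_-=\C$. Dropping $\alpha$ and restricting $h_1,h_2$ to $y>0$ defines a bounded projection $\Pi$ of $\cA$ onto $\cA_+^0=\{f\in\cA_+:f(\infty)=0\}$, with null space $\cA_-$.

Let $\mathcal P$ be the space of functions $p(y)e^{-y}$ with $p$ a polynomial. It is dense in $\cL^{0,0}$, because the Laplace transform of a bounded function annihilating $\mathcal P$ vanishes to infinite order at $1$. It is dense in $\cL^{1,0}$, because $1-\partial_y$ is an isomorphism $\cL^{1,0}\to\cL^{0,0}$ that maps $\mathcal P$ onto itself.

\begin{lemma}\label{bezout}
If $a,b\in\cA_+$ have no common zero in $\bar\Omega_+$, then $a\alpha+b\beta=1$ for some $\alpha,\beta\in\cA_+$.
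\end{lemma}

\begin{proof}
Let $\mathcal R$ be the algebra of rational functions with no poles in $\bar\Omega_+$. The identity
\[
\frac1{k-k_0}=\frac{1-\epsilon/(k_0k)}{4(\theta(k)-\theta(k_0))},\qquad k_0\in\Omega_-,
\]
shows that $\mathcal R\subset\cA_+$. The functions \eqref{explicit} with $h_1,h_2\in\mathcal P$ lie in $\mathcal R$, so $\mathcal R$ is dense.

Let $\omega$ be a character of $\cA_+$ and let $z=1/(k+2i)\in\mathcal R$. Since $z-\omega(z)$ is not invertible, $\omega(z)=z(k_1)$ for some $k_1\in\bar\Omega_+$. Every element of $\mathcal R$ is a quotient of polynomials in $z$ whose denominator has no zeros in $\bar\Omega_+$. Hence $\omega$ is evaluation at $k_1$ on $\mathcal R$, and by density on $\cA_+$. No maximal ideal can therefore contain both $a$ and $b$.
\end{proof}

\begin{lemma}\label{expand}
Each $f\in\cA_+^{m,n}$ has $n$ continuous derivatives on $\bar\Omega_+\setminus\{0,\infty\}$. There are constants $f_l,\hat f_l$ such that, for $j=0,\dots,n$ and uniformly in $\bar\Omega_+$,
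\begin{align}
f^{(j)}(k)&=\frac{d^j}{dk^j}\sum_{l=0}^mf_lk^{-l}+o(k^{-m}),&&k\to\infty,\label{expinf}\\
f^{(j)}(k)&=\frac{d^j}{dk^j}\sum_{l=0}^m\hat f_lk^{l}+o(k^{m-2j}),&&k\to0.\label{expzero}
\end{align}
\end{lemma}

\begin{proof}
After $m$ integrations by parts, an element of $W_+^{m,n}$ is a polynomial in $\theta^{-1}$ plus $\theta^{-m}\cF g$, where $g\in\cL^{0,n}$. The derivatives of $\cF g$ of order at most $n$ are continuous and tend to zero as $\theta\to\infty$ in $\im\theta\ge0$. The function $\theta^{-1}$ has simple zeros at $k=\infty$ and $k=0$. For $j\ge1$, $\theta^{(j)}$ is bounded at infinity and is $O(k^{-2j})$ at zero. Now apply the chain rule to \eqref{form} and \eqref{form0}.
\end{proof}

\section{Spectral analysis of the $x$- and $t$-parts}

In this section we write $\phi(0,k)=(b,a)^T$ for both signs of $\epsilon$. Let $\cS^{m,n}(\theta)$ be the set of pairs $a,b\in\cA_+^{m,n}$ such that
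\begin{enumerate}[$(i)$]
\item $a(\infty)=1$ and $b(\infty)=0$;
\item $a^\sharp=a$ and $b^\sharp=b$;
\item $aa^*+bb^*=1$ on $\Gamma_\theta$;
\item $a$ and $b$ have no common zero in $\Omega_+$.
\end{enumerate}

\begin{theorem}[Range of the nonlinear Fourier transforms]\label{rangeth}
For $\epsilon=\pm1$ and all integers $m,n\ge0$, the map $(v,v_1)\mapsto(a,b)$ is a homeomorphism of $\cD^{m,n}$ onto $\cS^{m,n}(\theta)$.
\end{theorem}

\begin{proof}
The first three lemmas below concern the direct transform, and the remaining four construct its inverse. Set
\begin{equation}\label{qdef}
G=e^{vJ/2},\qquad
q=\frac14\begin{pmatrix}v_1+v'&2i\epsilon\sin\frac v2\\-2i\sin\frac v2&v_1-v'\end{pmatrix}.
\end{equation}
The diagonal of $q$ determines $v_1$, $v'$, and $v=-\int_x^\infty v'$. For large $x$, $v$ is small and hence a smooth function of $\sin\frac v2$. It follows that a pair in $\cD^{0,0}$ belongs to $\cD^{m,n}$ if and only if $q\in\cL^{m,n}$, and that convergence in $\cD^{m,n}$ is equivalent to convergence of $q$ in $\cL^{m,n}$.

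For a vector $f$, put $\Lambda_jf=(f_j,\,k^{-1}(G^{-1}f)_j)^T$, $j=1,2$.

\begin{lemma}\label{zs}
If $\psi$ solves \eqref{ode}, then $G^{-1}\psi$ solves \eqref{ode} with $(k,v,v_1)$ replaced by $(\epsilon/k,-v,v_1)$. Moreover, $P=e^{-i\theta x}\Lambda_1\psi$ and $Q=e^{-i\theta x}\Lambda_2\psi$ satisfy
\begin{equation}\label{PQ}
P'=-2i\theta P-qQ,\qquad Q'=\bar qP.
\end{equation}
\end{lemma}

\begin{step}
The coefficient matrix in \eqref{ode} equals
\[
-i\theta S(v)+\tfrac14(v_1+v')J+\tfrac{ik}4(S(v)-\sigma_3).
\]
Since $G\sigma_3G^{-1}=S(v)$ and $G^{-1}G'=\frac12v'J$, the first claim follows. Next, $(S(\pm v)-\sigma_3)G^{\pm1}=\pm2\sigma_1\sin\frac v2$. The equations for $\psi$ and $\chi=k^{-1}G^{-1}\psi$ can therefore be written
\begin{align*}
\psi'&=-i\theta\sigma_3\psi+\tfrac14(v_1+v')J\psi-\tfrac{i\epsilon}2\sin\tfrac v2\,\sigma_1\chi,\\
\chi'&=-i\theta\sigma_3\chi+\tfrac14(v_1-v')J\chi+\tfrac i2\sin\tfrac v2\,\sigma_1\psi.
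\end{align*}
Collecting the first and the second components gives \eqref{PQ}.
\end{step}

From now on, $P(x,\theta)$ and $Q(x,\theta)$ denote the $2\times2$ matrices determined by
\begin{equation}\label{PQint}
P(x)=\int_0^\infty e^{2i\theta z}(qQ)(x+z)\,dz,\qquad Q(x)=I-\int_x^\infty(\bar qP)(x')\,dx'.
\end{equation}

\begin{lemma}\label{direct}
Let $(v,v_1)\in\cD^{m,n}$. Then $P(x)=\cF K(x,\cdot)$ and $Q(x)=I+\cF L(x,\cdot)$, where $K,L\in C_b^{m-l}(\cL^{l,n})$ for $0\le l\le m$. Moreover, $\phi\in C_b^0(\cA_+^{m,n})$ and
\begin{equation}\label{lift}
\Lambda_1\phi=P\be,\quad\Lambda_2\phi=Q\be,\quad\phi(x,\infty)=e_2,\quad\phi(x,0)=G(x)e_2.
\end{equation}
In these spaces $K$, $L$, and $\phi$ depend continuously on $(v,v_1)$. Finally, $(a,b)\in\cS^{m,n}(\theta)$.
\end{lemma}

\begin{step}
On $E=\cF\cL^{0,n}$, multiplication by $e^{2i\theta z}$, $z\ge0$, is strongly continuous and has norm at most $(1+z)^n$. Regard \eqref{PQint} as a Volterra system for $(P,Q-I)$ with values in $E$. Its free term $\int_0^\infty e^{2i\theta z}q(x+z)dz$ lies in $C_b^m(E)$, and its kernel is bounded by the integrable function $C(1+x')^n|q(x')|$. The Neumann series thus converges in $C_b^0(E)$, uniformly for $q$ in bounded sets.

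Note that $q\in C_b^{m-1}$ if $m\geq 1$. If $P\in C_b^{j-1}(E)$ and $j\le m$, the second equation in \eqref{PQint} gives $Q-I\in C_b^j(E)$. Differentiating the first equation under the integral sign then gives $P\in C_b^j(E)$. This proves the case $l=0$. If the claim holds for some $l<m$, then
\[
2i\theta P=-P'-qQ\in C_b^{m-l-1}(W_+^{l,n}).
\]
By \eqref{gain}, $K\in C_b^{m-l-1}(\cL^{l+1,n})$, and the same follows for $L$ from \eqref{PQint}. Each step is a bounded multilinear operation, which gives continuity in $q$.

For fixed $k$, the pair $(\Lambda_1\phi,\Lambda_2\phi)$ solves \eqref{PQ} and tends to $(0,\be)$ as $x\to\infty$. It therefore solves \eqref{PQint} with $\be$ in place of $I$, and equals $(P\be,Q\be)$. Hence $\phi$ and $\phi/k$ have the form \eqref{form} with coefficients in $W_+^{m,n}$, that is, $\phi\in\cA_+^{m,n}$. The values at $k=\infty$ and $k=0$ follow because $P\to0$ and $Q\to I$ as $\theta\to\infty$. This proves $(i)$, and $(ii)$, $(iii)$ were noted in Section 2. Property $(iv)$ holds because a nontrivial solution of \eqref{ode} cannot vanish at $x=0$.
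\end{step}

\begin{lemma}\label{inj}
The map $(v,v_1)\mapsto(a,b)$ is injective on $\cD^{0,0}$.
\end{lemma}

\begin{step}
Let $\Phi$ be the fundamental matrix of \eqref{ode} with $\Phi(0,k)=I$. Since $|\Lambda_1\psi|^2+|\Lambda_2\psi|^2=(1+|k|^{-2})|\psi|^2$, Gronwall's inequality for \eqref{PQ} gives $|e^{i\theta x}\Phi(x,k)|\le C$ whenever $\im\theta\ge0$. With $\alpha,\beta$ from Lemma \ref{bezout}, the matrix
\[
M=\Phi\begin{pmatrix}\alpha&b\\-\beta&a\end{pmatrix}e^{i\theta x\sigma_3},
\]
whose second column is $\phi$, is therefore bounded for $\im\theta\ge0$. It has determinant one.

Suppose a second pair $(\tilde v,\tilde v_1)$ has the same spectral functions. Then $\Phi\tilde\Phi^{-1}=M\tilde M^{-1}$ is bounded for $\im\theta\ge0$, and also for $\im\theta\le0$ because $\Phi^*=J\Phi J^{-1}$. Being analytic in $\C\setminus\{0\}$, it is independent of $k$. On $\R$ it equals $X\tilde X^{-1}$, which tends to $I$ as $k\to\infty$. Hence $\Phi=\tilde\Phi$ and $\mathsf U=\tilde{\mathsf U}$. Since $v$ and $\tilde v$ are continuous and vanish at infinity, the two pairs coincide.
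\end{step}

Let $\cI$ be the real Banach space of $r\in\cA$ with $r^\sharp=r$ and $r(0)=r(\infty)=0$. Its elements are the functions $\cF h_1+k^{-1}\cF h_2$ with $h_1\in L^1(\R)$ real and $h_2\in W^{1,1}(\R)$ purely imaginary. The maps $r\mapsto r_x:=e^{-2i\theta x}r$ translate $h_1$ and $h_2$. They form a strongly continuous group of isometries of $\cI$, and $\Pi r_x\to0$ as $x\to\infty$.

\begin{lemma}\label{march}
For $r\in\cI$ and $x\ge0$, there is a unique vector $\phi_r(x,\cdot)\in\cA_+$ such that
\begin{equation}\label{M}
\phi_r(x,\infty)=e_2,\qquad\phi_r+r_xJ\phi_r^*\in\cA_-.
\end{equation}
It satisfies $\phi_r^\sharp=\phi_r$ and $\phi_r\cdot\phi_r^*=1$. The map $r\mapsto\phi_r$ is continuous from $\cI$ to $C_b^0(\cA_+)$.
\end{lemma}

\begin{step}
For $s\in\cA$, define a real-linear operator on vectors $f\in\cA_+^0$ by $\mathcal C_sf=\Pi(sJf^*)$. It depends only on $\Pi s$, and $\|\mathcal C_s\|\le C\|\Pi s\|$. With $\phi_r=e_2+f$, condition \eqref{M} reads
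\[
(I+\mathcal C_{r_x})f=(\Pi r_x)e_1.
\]
If the kernels of $\Pi s$ lie in $\mathcal P$, their left translates span a finite-dimensional space, and \eqref{bold} shows that $\mathcal C_s$ has finite rank. By density, every $\mathcal C_s$ is compact.

Suppose $f\in\cA_+$ and $f+sJf^*\in\cA_-$. Taking the dot product with $f^*$ and using $f^*\cdot Jf^*=0$, we get $f\cdot f^*\in\cA_-$. This function is invariant under $*$, so it lies in $\cA_+\cap\cA_-$ and is constant. If $f(\infty)=0$, then $|f|^2=0$ on $\R$. Each component of $\Omega_+$ has a real interval in its boundary, so $f=0$. By the Fredholm alternative, $I+\mathcal C_s$ is invertible.

The same computation gives $\phi_r\cdot\phi_r^*=1$, and uniqueness gives $\phi_r^\sharp=\phi_r$. The solution depends continuously on $\Pi r_x$. The continuity in $r$ is uniform in $x$ because $\{\Pi r_x:x\ge0\}$ is relatively compact.
\end{step}

We say that $(v,v_1)\in\cD^{0,0}$ \emph{realizes} $r$ if its Jost solution is $\phi_r$. By Lemma \ref{inj}, there is at most one such pair. Let $\rho$ denote the matrix kernel of $\mathbf r$ in \eqref{bold}, so that $\mathbf r=\cF\rho$.

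\begin{lemma}\label{recon}
If $(v,v_1)$ realizes $r$, then, for a.e.\ $x\ge0$,
\begin{equation}\label{qrho}
q(x)=\rho(x)+\int_0^\infty\overline{L(x,z)}\rho(x+z)\,dz.
\end{equation}
\end{lemma}

\begin{step}
In terms of kernels, \eqref{PQint} says that
\begin{align}
K(x,y)&=q(x+y)+\int_0^yq(x+z)L(x+z,y-z)\,dz,\label{Keq}\\
L(x,y)&=-\int_x^\infty\overline{q(x')}K(x',y)\,dx'.\label{Leq}
\end{align}
In particular,
\begin{equation}\label{ell}
|L(x,y)|\le\ell(y):=\int_0^\infty|q(x')||K(x',y)|\,dx',\qquad\ell\in L^1.
\end{equation}
Since $G$ is real and commutes with $J$, we have $\Lambda_1(J\phi^*)=-(\Lambda_2\phi)^*=-Q^*\be$. Applying $\Lambda_1$ to \eqref{M} therefore gives $P-e^{-2i\theta x}Q^*\mathbf r\in W_-$, that is,
\[
K(x,y)=\rho(x+y)+\int_0^\infty\overline{L(x,z)}\rho(x+y+z)\,dz,\qquad y>0.
\]
For a.e.\ $y>0$, this right-hand side equals that of \eqref{Keq} for a.e.\ $x$. Let $y\to0$ through such values. By \eqref{ell}, the integral in \eqref{Keq} has $L^1(dx)$ norm at most $\|q\|_1\int_0^y\ell\to0$. The other terms converge in $L^1(dx)$ by \eqref{ell} and the continuity of translations. The limit is \eqref{qrho}.
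\end{step}

\begin{lemma}\label{onto}
Every $r\in\cI$ is realized, and $r\mapsto q$ is continuous from $\cI$ to $L^1$.
\end{lemma}

\begin{step}
First let $r$ have kernels $h_1,h_2\in C_c^\infty(\R)$. Then $\phi_r$ is smooth in $x$, with values in $\cA_+$, and equals $e_2$ for large $x$. Put $X=(-J\phi_r^*,\phi_r)$. By \eqref{M} and its image under $*$,
\[
M_+=X\begin{pmatrix}1&0\\r_x^*&1\end{pmatrix}\in\cA_+,\qquad
M_-=X\begin{pmatrix}1&-r_x\\0&1\end{pmatrix}\in\cA_-,
\]
and these matrices have determinant one. The three matrices $M_\pm e^{-i\theta x\sigma_3}$ and $Xe^{-i\theta x\sigma_3}$ differ by right factors independent of $x$. Hence
\[
\mathsf L:=(\partial_xX-i\theta X\sigma_3)X^{-1}=(\partial_xM_\pm-i\theta M_\pm\sigma_3)M_\pm^{-1}.
\]
By Morera's theorem, $\mathsf L$ extends analytically to $\C\setminus\{0\}$, with at most simple poles at $0$ and $\infty$.

For real $k$, we have $X(x,k)\in SU(2)$ and $X(x,-k)=\overline{X(x,k)}$. Thus $X(x,0)=e^{v(x)J/2}$ for a unique smooth real function $v$ vanishing for large $x$. Computing the principal parts, we find
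\[
\mathsf L=-\frac{ik}4\sigma_3+\mathsf L_0(x)-\frac{i\epsilon}{4k}S(v).
\]
The same symmetries show that $\mathsf L_0$ is real and skew-symmetric, so $\mathsf L_0=\frac14(v_1+v')J$ for a smooth real function $v_1$ vanishing for large $x$. The pair $(v,v_1)$ realizes $r$.

Such $r$ are dense in $\cI$. It remains to show that if $r^\nu\to r$ and each $r^\nu$ is realized, then $r$ is realized and $q^\nu\to q$ in $L^1$. We have $\rho^\nu\to\rho$ in $L^1$. By Lemma \ref{march} and \eqref{lift}, $K^\nu$ converges in $C_b^0(L^1)$; let $C_0$ bound its norm. We claim that, for nonnegative $p,e\in L^1$,
\begin{equation}\label{absorb}
p(x)\le e(x)+\int_x^\infty\!\!\int_0^\infty p(x')|K^\nu(x',z)||\rho^\nu(x+z)|\,dz\,dx'
\end{equation}
implies $\|p\|_1\le C\|e\|_1$, with $C$ independent of $\nu$.

Since $\{\rho^\nu\}$ is relatively compact in $L^1$, we can divide $[0,\infty)$ into intervals $I_1,\dots,I_N$, numbered from the right, so that $C_0\int_{I_j+z}|\rho^\nu|\le\frac12$ for all $j$, $\nu$, and $z\ge0$. With $p_j=\int_{I_j}p$, integration of \eqref{absorb} gives
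\[
p_j\le\|e\|_1+\tfrac12(p_1+\dots+p_j).
\]
The claim follows by induction on $j$.

Substitute \eqref{Leq} into \eqref{qrho}. Then \eqref{absorb} holds with $p=|q^\nu|$ and $e=|\rho^\nu|$, so $\|q^\nu\|_1$ is bounded. Subtracting the identities for two indices $\nu$ and $\mu$, we obtain \eqref{absorb} with $p=|q^\nu-q^\mu|$ and
\[
\|e\|_1\le C\|\rho^\nu-\rho^\mu\|_1+C\sup_x\|K^\nu(x,\cdot)-K^\mu(x,\cdot)\|_1.
\]
Hence $q^\nu$ converges in $L^1$. The functions $v^\nu$ converge uniformly, so the limit has the form \eqref{qdef} with $(v,v_1)\in\cD^{0,0}$. By the continuity statements of Lemmas \ref{direct} and \ref{march}, this pair realizes $r$.
\end{step}

\begin{lemma}\label{reg}
If $r\in\cI$ and $\rho|_{[0,\infty)}\in\cL^{m,n}$, then $q\in\cL^{m,n}$, and $q$ depends continuously on $(r,\rho|_{[0,\infty)})\in\cI\times\cL^{m,n}$.
\end{lemma}

\begin{step}
Equations \eqref{qrho} and \eqref{ell} give $q\in\cL^{0,n}$, because $(1+x)^n\le(1+x+z)^n$. Suppose $q\in\cL^{j-1,n}$, where $1\le j\le m$. Then $K\in C_b^{j-1}(L^1)$ by Lemma \ref{direct}, and $\partial_xL=\bar qK$ gives
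\[
\|\partial_x^lL(x,\cdot)\|_1\le C\big(|q(x)|+\dots+|q^{(l-1)}(x)|\big),\qquad1\le l\le j.
\]
The $j$th weak derivative of the integral in \eqref{qrho} is a linear combination of the terms
\[
\int_0^\infty\partial_x^l\overline{L(x,z)}\,\rho^{(j-l)}(x+z)\,dz,\qquad0\le l\le j.
\]
For $l=0$ this lies in $\cL^{0,n}$ by \eqref{ell}. For $l\ge1$ it does so by the preceding bound, since $\rho^{(j-l)}$ is bounded. Thus $q\in\cL^{j,n}$.

For continuity, Lemmas \ref{direct} and \ref{onto} and \eqref{Leq} show that $\sup_x|L^\nu(x,\cdot)-L(x,\cdot)|\to0$ in $L^1$ when $r^\nu\to r$. All the terms above are multilinear in $\rho,q,K,L$, so the same induction applies to differences.
\end{step}

We can now finish. Let $(a,b)\in\cS^{m,n}(\theta)$. By $(iii)$, $(iv)$, and Lemma \ref{bezout}, $a\alpha+b\beta=1$ with $\alpha,\beta\in\cA_+$. After averaging with $\alpha^\sharp,\beta^\sharp$, we may assume that both are invariant under $\sharp$. For $s=b\alpha^*-a\beta^*$, property $(iii)$ gives
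\[
\begin{pmatrix}b\\a\end{pmatrix}+sJ\begin{pmatrix}b^*\\a^*\end{pmatrix}=\begin{pmatrix}\beta^*\\\alpha^*\end{pmatrix}\in\cA_-.
\]
The function
\[
r=s-s(\infty)+\frac{2i(s(0)-s(\infty))}{k-2i}
\]
lies in $\cI$ and differs from $s$ by an element of $\cA_-$. Hence $\phi_r(0,\cdot)=(b,a)^T$, and the pair realizing $r$ has spectral functions $(a,b)$.

For $y>0$, the entries of $\rho(y)$ are linear combinations of terms $h(y)$ and $\int_0^\infty h(y+z)g(z)dz$, where $h\in\cL^{m,n}$ comes from $\mathbf a$ or $\mathbf b$, and $g\in L^1$. So $\rho|_{[0,\infty)}\in\cL^{m,n}$, and the pair belongs to $\cD^{m,n}$ by Lemma \ref{reg}. This proves surjectivity. For $(\tilde a,\tilde b)$ near $(a,b)$, we may use $(\alpha,\beta)/(\tilde a\alpha+\tilde b\beta)$ in place of $(\alpha,\beta)$. Then $r$ and $\rho$ vary continuously, and Lemma \ref{reg} shows that the inverse map is continuous.
\end{proof}

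\begin{remark}
Zeros of $a$ on the contour do occur. The pair $a=\theta/(\theta+i)$, $b=i/(\theta+i)$ lies in every $\cS^{m,n}(\theta)$. For $\epsilon=-1$ it therefore comes from smooth, rapidly decaying initial data, although $a(\pm1)=0$.
\end{remark}

\section{Spectral analysis along the characteristic}

\subsection{Solutions with given data}
In this subsection we only assume that $u_0,g_0\in W^{1,1}_{\rm loc}([0,\infty))$ and $u_1,g_1\in L^1_{\rm loc}([0,\infty))$.

\begin{definition}
Let $0<\tau\le\infty$. A real, locally bounded, measurable function $u$ on $[0,\infty)\times[0,\tau)$ is a \emph{solution for $t<\tau$} with data $u_0,u_1,g_0,g_1$ if
\begin{multline}\label{weak}
\iint\big(u(\zeta_{tt}-\zeta_{xx})+\zeta\sin u\big)\,dx\,dt\\
=\int_0^\infty(u_1\zeta-u_0\zeta_t)|_{t=0}\,dx-\int_0^\tau(g_1\zeta-g_0\zeta_x)|_{x=0}\,dt
\end{multline}
for all $\zeta\in C_c^\infty(\R\times(-\infty,\tau))$.
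\end{definition}

For $u\in C^2$, this is equivalent to \eqref{sg} and \eqref{data}.

Let $u^+$ be the solution in the cone $|t|\le x$ of
\begin{multline}\label{duhamel}
u^+(x,t)=\frac{u_0(x+t)+u_0(x-t)}2+\frac12\int_{x-t}^{x+t}u_1\\
-\frac12\int_0^t\!\int_{x-t+t'}^{x+t-t'}\sin u^+(x',t')\,dx'dt'.
\end{multline}
Define $u^-$ in the cone $|x|\le t$ in the same way, with $x$ and $t$ interchanged, $(g_0,g_1)$ in place of $(u_0,u_1)$, and the sign of the last term reversed. Both functions solve \eqref{sg}. Since the sine is Lipschitz, Picard iteration shows that they exist, are continuous, and depend continuously on the data, locally uniformly. For data of class $(m,0)$ they are $C^m$ in the closed cones, because the double integral gains one derivative.

Put $\xi=t+x$ and $\eta=t-x$, so that \eqref{sg} becomes
\begin{equation}\label{cone}
u_{\xi\eta}=-\tfrac14\sin u.
\end{equation}
The functions $\xi\mapsto u^\pm(\xi/2,\xi/2)$ are locally absolutely continuous, with derivatives
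\begin{equation}\label{ppm}
\begin{aligned}
p^+(\xi)&=\frac{u_0'(\xi)+u_1(\xi)}2-\frac12\int_0^{\xi/2}\sin u^+(\xi-s,s)\,ds,\\
p^-(\xi)&=\frac{g_0'(\xi)+g_1(\xi)}2+\frac12\int_0^{\xi/2}\sin u^-(s,\xi-s)\,ds.
\end{aligned}
\end{equation}

\begin{lemma}\label{neumann}
Given $u_0,u_1,g_0$, there is a unique $\cN\in L^1_{\rm loc}$ such that $p^-=p^+$ when $g_1=\cN$. For arbitrary $g_1$ and $\tau_0<\infty$,
\begin{equation}\label{pN}
\big|2(p^+-p^-)(\xi)-(\cN-g_1)(\xi)\big|\le C(\tau_0)\int_0^\xi|\cN-g_1|\quad\text{for a.e. }\xi\le\tau_0.
\end{equation}
A solution for $t<\tau$ exists if and only if $u_0(0)=g_0(0)$ and $g_1=\cN$ a.e.\ on $(0,\tau)$. It is then unique and continuous. If $\tau=\infty$, it equals $u^+$ for $t\le x$ and $u^-$ for $x\le t$.
\end{lemma}

\begin{proof}
By Gronwall's inequality, replacing $g_1$ by $\tilde g_1$ changes $u^-$ on $\{0\le x\le t\le\xi-x\}$ by at most $C(\tau_0)\int_0^\xi|\tilde g_1-g_1|$. Hence
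\[
\big|2(\tilde p^--p^-)(\xi)-(\tilde g_1-g_1)(\xi)\big|\le C(\tau_0)\int_0^\xi|\tilde g_1-g_1|.
\]
An iterate of the map $g_1\mapsto g_1+2(p^+-p^-)$ is therefore a contraction on $L^1(0,\tau_0)$. Its fixed point is $\cN$, and the choice $\tilde g_1=\cN$ gives \eqref{pN}.

Let $U$ equal $u^+$ for $0\le t<x$ and $u^-$ for $0\le x\le t$, and let $\Delta(\xi)=(u^+-u^-)(\xi/2,\xi/2)$. Apply Green's formula in the two wedges, first for smooth data and then by approximation. For $u=U$, the left side of \eqref{weak} minus the right side is
\begin{equation}\label{green}
\int_{x=t}(\Delta\,d\zeta-\zeta\,d\Delta)
=-\Delta(0)\zeta(0,0)-2\int_0^\infty(p^+-p^-)(\xi)\,\zeta(\tfrac\xi2,\tfrac\xi2)\,d\xi.
\end{equation}
If $u_0(0)=g_0(0)$, the function $U$ built with $g_1=\cN$ is thus a continuous solution for $t<\infty$. Restricting it to $t<\tau$ proves sufficiency.

Conversely, extend a solution $u$ by zero. In the half-plane $t<\tau$, it solves \eqref{sg} with a source that is determined by the data and supported on the two half-axes. By Duhamel's formula and Gronwall's inequality, two locally bounded solutions of such an equation that vanish for $t<0$ agree in any backward light cone in which both are solutions. This gives uniqueness, and $u=u^+$ for $0<t<\min(x,\tau)$. The same argument with $x$ and $t$ interchanged gives $u=u^-$ for $0<x<t<\tau-x$. So \eqref{green} vanishes for all admissible $\zeta$ supported in $x+t<\tau$. It follows that $p^+=p^-$ on $(0,\tau)$ and $\Delta(0)=0$. By \eqref{pN} and Gronwall's inequality, $g_1=\cN$ on $(0,\tau)$.
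\end{proof}

When $u_0(0)=g_0(0)$, the function $\cN$ is thus the Neumann value of the solution of the Dirichlet problem with data $u_0,u_1,g_0$.

\subsection{Transport of the Jost solutions}

\begin{lemma}\label{transport}
For data of class $(0,0)$, there are matrices
\[
H^\pm(\xi,k)=I+\sum_{j\ge1}H_j^\pm(\xi)k^{-j},\qquad|H_j^\pm(\xi)|\le\frac{(\xi/4)^j}{j!},
\]
with continuous coefficients, such that for $k\in\bar D_1$ the functions
\[
f^+=e^{i\theta_1\xi}H^+(\xi,k)\phi^+(\xi,k),\qquad f^-=e^{i\theta_2\xi}H^-(\xi,k)\phi^-(\xi,k)
\]
satisfy
\begin{equation}\label{char}
\partial_\xi f^\pm=\Big(-\frac{ik}4\sigma_3+\frac{p^\pm}2J\Big)f^\pm,\qquad
f^+(0)=\begin{pmatrix}b\\a\end{pmatrix},\quad f^-(0)=\begin{pmatrix}B\\A\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
In the variables $\xi,\eta$, the Lax pair \eqref{lax} reads
\[
\psi_\xi=\Big(-\frac{ik}4\sigma_3+\frac{u_\xi}2J\Big)\psi,\qquad\psi_\eta=-\frac i{4k}S(u)\psi.
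\]
Let $H^\pm$ be the transfer matrix of the second equation, with $u=u^\pm$ and $\xi$ fixed, from $\eta=\mp\xi$ to $\eta=0$. Since $|S(u)|=1$, its Neumann series has the stated form.

Let $\Phi^\pm$ and $\Psi^\pm$ be the fundamental matrices of \eqref{ode} and \eqref{char}, normalized at the origin. For smooth data, compatibility of the Lax pair gives $\Psi^\pm(\xi)=H^\pm(\xi)\Phi^\pm(\xi)$. If smooth data converge to the given data in $W^{1,1}_{\rm loc}\times L^1_{\rm loc}$, then $u^\pm$ converge locally uniformly and $p^\pm$ converge in $L^1_{\rm loc}$. All three matrices converge, so the identity persists. Apply it to $\phi^\pm(0,k)$.
\end{proof}

\section{The spectral functions $c$ and $d$}

\subsection{Asymptotics as $k\to\infty$ and $k\to0$}
Data of class $(m,0)$ are \emph{compatible to order $m$} if $u^+$ and $u^-$ have the same Taylor polynomial of degree $m$ at the origin. This is the notion of \cite[Definition 5.3]{HL1}. Indeed, the relations listed there say that $\partial_t^ju^+(0,0)=g_0^{(j)}(0)$ for $j\le m$ and $\partial_t^j\partial_xu^+(0,0)=g_1^{(j)}(0)$ for $j<m$, and \eqref{sg} determines the remaining derivatives.

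Define $\lambda_0=u_0(0)-g_0(0)$ and, for $1\le l\le m$,
\begin{align*}
\lambda_l&=(\partial_t+\partial_x)^lu^+(0,0)-(\partial_t+\partial_x)^lu^-(0,0),\\
\hat\lambda_l&=(\partial_t-\partial_x)^lu^+(0,0)-(\partial_t-\partial_x)^lu^-(0,0).
\end{align*}
By \eqref{cone}, mixed derivatives in $\xi$ and $\eta$ are determined by derivatives of lower order. So compatibility to order $m$ is equivalent to the vanishing of these $2m+1$ numbers. They can be prescribed independently, because $(\partial_t\pm\partial_x)^lu^-(0,0)$ equals $2^{l-1}(g_0^{(l)}\pm g_1^{(l-1)})(0)$ plus terms of lower order.

\begin{theorem}[Characterization of compatibility]\label{cornerth}
Let the data be of class $(m,n)$, where $m,n\ge0$, and put $\varsigma=(-1)^{N_x-N_t}$.
\begin{enumerate}[$(a)$]
\item In their domains, $c$ and $d$ have expansions of the form \eqref{expinf} and \eqref{expzero} for $j=0,\dots,n$, with
\[
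c_0=0,\qquad d_0=1,\qquad\hat c_0=-\varsigma\sin\frac{\lambda_0}2,\qquad\hat d_0=\varsigma\cos\frac{\lambda_0}2.
\]
\item If $1\le l\le m$ and $\lambda_1=\dots=\lambda_{l-1}=0$, then $c_1=\dots=c_{l-1}=0$ and $c_l=\frac12i^l\lambda_l$.
\item If $1\le l\le m$ and $\lambda_0=\hat\lambda_1=\dots=\hat\lambda_{l-1}=0$, then $\hat c_0=\dots=\hat c_{l-1}=0$ and $\hat c_l=-\frac12\varsigma i^l\hat\lambda_l$.
\item The data are compatible to order $m$, after a multiple of $2\pi$ is added to $g_0$, if and only if
\[
c(k)=o(k^{-m})\ \text{ as }k\to\infty\text{ in }\bar D_1\quad\text{and}\quad c(k)=o(k^m)\ \text{ as }k\to0\text{ in }\R.
\]
In that case, for $j\le n$, $c^{(j)}(k)=o(k^{-m})$ as $k\to\infty$ and $c^{(j)}(k)=o(k^{m-2j})$ as $k\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{rangeth}, Lemma \ref{expand} applies to $a,b,A,B$. Expansions of this type are preserved under products, and the leading coefficients follow from \eqref{lift}. This proves $(a)$. For $(b)$ and $(c)$ we may assume $m\ge1$.

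\begin{lemma}\label{riccati}
There are universal polynomials $R_l(z_1,\dots,z_l)$ such that $R_l-\frac12(2i)^lz_l$ is independent of $z_l$,
\begin{equation}\label{homog}
R_l(sz_1,s^2z_2,\dots,s^lz_l)=s^lR_l(z_1,\dots,z_l),
\end{equation}
and, with $z_j^\pm=\partial_\xi^ju^\pm(0,0)$, as $k\to\infty$ in $\bar D_1$,
\[
\frac ba=\sum_{l=1}^m\frac{R_l(z^+)}{k^l}+o(k^{-m}),\qquad
\frac BA=\sum_{l=1}^m\frac{R_l(z^-)}{k^l}+o(k^{-m}).
\]
\end{lemma}

\begin{step}
Both quotients have expansions to this order, so it suffices to identify the coefficients along $k=iy$, $y\to+\infty$. Write $p=p^\pm$ and $f=f^\pm$. By \eqref{ppm}, $p\in W^{m,1}(0,1)$. Define
\[
\mu_1=ip,\qquad\mu_{l+1}=2i\mu_l'+ip\sum_{j=1}^{l-1}\mu_j\mu_{l-j}.
\]
By induction, $\mu_l=R_l(p,p',\dots,p^{(l-1)})$ for polynomials $R_l$ with the first two properties. For $\mu=\sum_{l=1}^m\mu_lk^{-l}$, the recursion gives
\[
\mathcal E:=\mu'+\frac{ik}2\mu+\frac p2(1+\mu^2),\qquad|\mathcal E|\le y^{-m}g(\xi)\quad(y\geq 1),
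\]
where $g=|\mu_m'|+C|p|\in L^1(0,1)$. By \eqref{char}, the function $Z=f_1-\mu f_2$ satisfies
\[
Z'=\Big(\frac y4-\frac{p\mu}2\Big)Z-\mathcal Ef_2.
\]
Lemma \ref{transport} shows that $f$ is bounded for $0\le\xi\le1$ and $y\ge1$. Integrating from $\xi=1$ to $\xi=0$ and using dominated convergence, we obtain
\[
|Z(0)|\le Ce^{-y/4}+Cy^{-m}\int_0^1e^{-y\xi/4}g(\xi)\,d\xi=o(y^{-m}).
\]
Since $f_2(0)\to1$, the lemma follows.
\end{step}

Now $c=aA\,(b/a-B/A)$, where $aA\to1$, and $z_l^+-z_l^-=2^{-l}\lambda_l$. This gives $(b)$.

For $(c)$, let $(\hat b,\hat a)^T$ and $(\hat B,\hat A)^T$ be the vectors $G(0)^{-1}\phi^\pm(0,k)$, each formed with its own matrix $G$. When $\lambda_0=0$, these two matrices differ by the factor $\varsigma$, so
\begin{equation}\label{chat}
c=\varsigma\,\hat a\hat A\,(\hat b/\hat a-\hat B/\hat A)\quad\text{for small real $k$},\qquad\hat a(0)=\hat A(0)=1.
\end{equation}
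By Lemma \ref{zs}, $\hat a,\hat b$ are the spectral functions of $(-u_0,u_1)$ evaluated at $-1/k$, and $\hat A,\hat B$ are those of $(-g_0,g_1)$ evaluated at $1/k$. The solutions in the two cones for these data are $-u^+(x,-t)$ and $-u^-(-x,t)$. With $\hat z_j^\pm=-\partial_\eta^ju^\pm(0,0)$, their $j$th derivatives in $\xi$ at the origin are $(-1)^j\hat z_j^+$ and $\hat z_j^-$. Lemma \ref{riccati} and \eqref{homog} with $s=-1$ give
\[
\frac{\hat b}{\hat a}-\frac{\hat B}{\hat A}=\sum_{l=1}^m\big(R_l(\hat z^+)-R_l(\hat z^-)\big)k^l+o(k^m),\qquad k\to0,\ k\in\R.
\]
Since $\hat z_l^+-\hat z_l^-=-2^{-l}\hat\lambda_l$, part $(c)$ follows from \eqref{chat}.

Finally, $\hat c_0=0$ if and only if $\lambda_0\in2\pi\Z$, and adding a multiple of $2\pi$ to $g_0$ does not change $A$ or $B$. Once $\lambda_0=0$, induction on $l$ in $(b)$ and $(c)$ shows that all $c_l,\hat c_l$ vanish if and only if all $\lambda_l,\hat\lambda_l$ do. Together with $(a)$, this proves $(d)$.
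\end{proof}

\subsection{The global relation}

\begin{theorem}[Quantitative global relation]\label{globalth}
Let the data be of class $(0,0)$ with $u_0(0)=g_0(0)$, and let $\cN$ be the Neumann value determined by $u_0,u_1,g_0$.
\begin{enumerate}[$(a)$]
\item There is a unique function $\gamma$ with $e^{-t/2}\gamma\in L^1([0,\infty))$ such that
\[
c(k)=\frac14\int_0^\infty\gamma(t)e^{ikt/2}\,dt,\qquad\im k\ge1.
\]
For each $\tau_0<\infty$ there is a constant $C\ge1$, depending on $\tau_0$ and the data, such that
\begin{equation}\label{twosided}
\frac1C\int_0^\tau|\cN-g_1|\,dt\le\int_0^\tau|\gamma|\,dt\le C\int_0^\tau|\cN-g_1|\,dt,\qquad0\le\tau\le\tau_0.
\end{equation}
One can take $C\to1$ as $\tau_0\to0$.
\item For $0<\tau<\infty$, the following are equivalent:
\begin{enumerate}[$(1)$]
\item there is a solution for $t<\tau$ with the given data;
\item $e^{-ik\tau/2}c(k)\to0$ as $k\to\infty$ in $\bar D_1$;
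\item $c(iy)=O(e^{-\tau y/2})$ as $y\to+\infty$.
\end{enumerate}
In particular, the maximal time of existence is given by \eqref{lifespan}.
\item There is a solution in the whole quarter plane with the given data if and only if $c=0$ in $D_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\delta=2(p^+-p^-)$ and $F^\pm=H^\pm\phi^\pm$. Since $\det(Jf,g)=-f\cdot g$, equation \eqref{char} gives
\[
\partial_\xi\det(f^+,f^-)=-\tfrac14\delta\,f^+\cdot f^-.
\]
The determinant equals $c$ at $\xi=0$, and $\theta_1+\theta_2=k/2$. Therefore, for $\tau\ge0$ and $k\in\bar D_1$,
\begin{equation}\label{wronskian}
c(k)=\frac14\int_0^\tau\delta(\xi)e^{ik\xi/2}(F^+\cdot F^-)(\xi,k)\,d\xi+e^{ik\tau/2}\det(F^+,F^-)(\tau,k).
\end{equation}

Let $\cB$ be the Banach algebra of functions $\alpha+\int_0^\infty h(y)e^{iky/2}dy$ on $\im k\ge1$, with norm $|\alpha|+\int_0^\infty|h|e^{-y/2}dy$. Let $\cB^0$ be the ideal where $\alpha=0$. The function $1/k$ lies in $\cB^0$ and has norm one. Multiplication by $e^{iky/2}$ is strongly continuous on $\cB^0$ and has norm $e^{-y/2}$. Hence, for $y\geq 0$,
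\[
e^{2i\theta y}-e^{iky/2}=e^{iky/2}\big(e^{i\epsilon y/(2k)}-1\big)
\]
is a continuous function of $y$ with values in the unit ball of $\cB^0$. By \eqref{explicit}, $\cA_+^0$ embeds boundedly in $\cB^0$ for both signs of $\epsilon$. In particular $c\in\cB^0$, which defines $\gamma$.

By Lemmas \ref{direct} and \ref{transport}, $\xi\mapsto F^\pm(\xi,\cdot)-e_2$ is continuous into $\cB^0$. Thus $\det(F^+,F^-)\in\cB^0$ and
\[
F^+\cdot F^-=1+\int_0^\infty\kappa(\xi,y)e^{iky/2}dy,
\]
where $\xi\mapsto\kappa(\xi,\cdot)$ is continuous into $L^1(e^{-y/2}dy)$. The inverse Laplace transform of the last term in \eqref{wronskian} is supported in $[\tau,\infty)$. Since $\tau$ is arbitrary,
\begin{equation}\label{volterra}
\gamma(t)=\delta(t)+\int_0^t\kappa(\xi,t-\xi)\delta(\xi)\,d\xi\quad\text{for a.e. }t\ge0.
\end{equation}

For $s\ge0$ and $\tau\le\tau_0$, let $\|h\|=\int_0^\tau|h|e^{-st}dt$. Equations \eqref{volterra} and \eqref{pN} give
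\[
\|\gamma-\delta\|\le\omega\|\delta\|,\qquad\|\delta-(\cN-g_1)\|\le\omega\|\cN-g_1\|,
\]
where
\[
\omega=\sup_{0\le\xi\le\tau_0}\int_0^{\tau_0}\big(C(\tau_0)+|\kappa(\xi,y)|\big)e^{-sy}\,dy.
\]
The set $\{\kappa(\xi,\cdot):\xi\le\tau_0\}$ is compact in $L^1(0,\tau_0)$. So $\omega\le\frac12$ for large $s$, which proves \eqref{twosided}. For $s=0$, compactness gives $\omega\to0$ as $\tau_0\to0$. This proves $(a)$.

We turn to $(b)$. If $(1)$ holds, then $\delta=0$ on $(0,\tau)$ by Lemma \ref{neumann}. Since $F^\pm(\tau,k)\to e_2$ as $k\to\infty$, \eqref{wronskian} gives $(2)$. Clearly $(2)$ implies $(3)$.

Assume $(3)$. Since $\int_\tau^\infty\gamma e^{-yt/2}dt=O(e^{-\tau y/2})$, the entire function
\[
\int_0^\tau\gamma(t)e^{ik(t-\tau)/2}\,dt
\]
is bounded on the positive imaginary axis. It is of exponential type and bounded for $\im k\le0$. By the Phragm\'en--Lindel\"of principle in the two upper quadrants, it is constant, and the constant is zero by the Riemann--Lebesgue lemma. Hence $\gamma=0$ on $(0,\tau)$. Now \eqref{twosided} and Lemma \ref{neumann} give $(1)$.

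Finally, $c=0$ in $D_1$ is equivalent to $\gamma=0$, and hence to $g_1=\cN$. This proves $(c)$.
\end{proof}

\begin{remark}
We do not claim that $\cN$ decays when $u_0,u_1,g_0$ do. Decay is not needed, however, in order to use Theorem \ref{globalth}. The restriction of $\cN$ to $(0,\tau)$ depends only on the data on $[0,\tau]$. Given any data in $W^{1,1}_{\rm loc}\times L^1_{\rm loc}$ with $u_0(0)=g_0(0)$, multiply them by a smooth cutoff equal to one on $[0,\tau]$. By Lemma \ref{neumann}, the original data admit a solution for $t<\tau$ if and only if condition $(3)$ holds for the truncated data.
\end{remark}

The three theorems combine as follows.

\begin{corollary}[Spectral functions of quarter-plane solutions]\label{classcor}
Let $m,n\ge0$. Consider the solutions that are $C^m$ in the closed quarter plane and have data of class $(m,n)$, modulo $u\mapsto u+2\pi$. The map $u\mapsto(a,b,A,B)$ is a bijection from this set onto the set of quadruples such that $(a,b)\in\cS^{m,n}(\theta_1)$, $(A,B)\in\cS^{m,n}(\theta_2)$, and
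\[
c=0\ \text{ in }D_1,\qquad c(k)=o(k^m)\ \text{ as }k\to0\text{ in }\R.
\]
\end{corollary}

\begin{proof}
A $C^m$ solution equals $u^\pm$ in the two wedges, so its data are compatible to order $m$. The conditions are therefore necessary by Theorems \ref{rangeth}, \ref{cornerth}, and \ref{globalth}.

Conversely, by Theorem \ref{rangeth}, such a quadruple comes from data of class $(m,n)$ which are unique up to the choice of $N_x$ and $N_t$. By Theorem \ref{cornerth}, exactly one value of $N_x-N_t$ makes them compatible to order $m$. Theorem \ref{globalth} and Lemma \ref{neumann} then provide a unique solution, which is continuous and equals $u^\pm$ in the two wedges.

It remains to check smoothness across $x=t$. Along this line, \eqref{cone} gives
\[
\frac d{d\xi}\partial_\eta^lu^\pm=-\frac14\partial_\eta^{l-1}\sin u^\pm,\qquad1\le l\le m.
\]
Since $u^+=u^-$ on the line and all $\hat\lambda_l$ vanish, induction on $l$ shows that $\partial_\eta^lu^+=\partial_\eta^lu^-$ there. Tangential differentiation shows that all derivatives of order at most $m$ agree, so the solution is $C^m$.
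\end{proof}

\end{document}
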